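\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{bedfordquestion}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\sR}{\mathscr R}
\newcommand{\ddc}{dd^c}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\dv}{d_{\mathrm v}}
\newcommand{\Clust}{\operatorname{Clust}}

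\begin{document}

\title[Cluster sets of Monge--Amp\`ere measures]
{A Short Proof of the Classification of Cluster Sets of Complex
Monge--Amp\`ere Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In response to a question of Bedford, Qin determined the cluster sets of
Monge--Amp\`ere measures along bounded plurisubharmonic sequences that
converge in $L^1_{\loc}$ to a given function. We give a short proof of
this classification, and of the addition and structure theorems behind it,
under the original hypotheses. The proof uses one explicit sequence of
smooth potentials whose Monge--Amp\`ere measures tend to a point mass.
Their $L^1$ and $L^\infty$ norms are such that the Chern--Levine--Nirenberg
inequality alone removes the mixed terms that appear when they are added to
a bounded plurisubharmonic function. Slice measures, non-pluripolar
products, truncation formulas and hulls are not needed.
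\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Bedford and Taylor \cite{BT} showed that the complex Monge--Amp\`ere
operator acts on locally bounded plurisubharmonic (psh) functions and
respects their monotone limits. In dimension at least two it does not
respect $L^1_{\loc}$ limits, as Cegrell \cite{Cegrell} and Lelong
\cite{Lelong} discovered. This leads to the following problem.

\begin{bedfordquestion}[Bedford; see {\cite[Question~2]{DGZ}}]
If bounded psh functions $u_j$ converge in $L^1_{\loc}$ to a bounded psh
function $\varphi$, which cluster points can the measures $(\ddc u_j)^n$
have?
\end{bedfordquestion}

Qin \cite{Qin} recently answered it for a large class of domains and limit
functions. Our purpose is to give a simpler proof of the three main
theorems of that paper.

Throughout, $\Omega\subset\C^n$ is a bounded domain and $n\geq2$. We put
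$\ddc=\frac{i}{2\pi}\partial\bar\partial$ and $\MA(u)=(\ddc u)^n$, and
$\|\cdot\|_p$ is the norm of $L^p(\Omega)$ for Lebesgue measure $\lambda$.
Let $\cP_b$ be the class of bounded psh functions on $\Omega$, and
$\cP_{\sm}$ the subclass of smooth ones. The cone $\cM_+(\Omega)$ of
nonnegative Radon measures, of finite or infinite mass, carries the vague
topology, defined by integration against $C_c(\Omega)$. We denote by
$\Clust(\nu_j)$ the set of vague limits of subsequences of $(\nu_j)$.

The main result is the classification.

\begin{maintheorem}[Qin]\label{thm:classification}
Let $\varphi\in\cP_b$, and assume at least one of the following:
\begin{enumerate}
 \item $\varphi$ is maximal, that is, $\MA(\varphi)=0$;
 \item $\Omega$ is hyperconvex;
 \item $\Omega$ is a pseudoconvex Runge domain;
 \item $\Omega=G\setminus E$ for a bounded hyperconvex domain $G$ and a
 relatively closed pluripolar set $E\subset G$.
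\end{enumerate}
A set $F\subset\cM_+(\Omega)$, possibly empty, equals $\Clust(\MA(u_j))$
for some $u_j\in\cP_b$ with $u_j\to\varphi$ in $L^1_{\loc}(\Omega)$ if and
only if $F$ is vaguely closed. Moreover, for each $\nu\in\cM_+(\Omega)$
there is such a sequence with $\MA(u_j)\to\nu$ vaguely. In both statements
one may take $u_j\in\cP_{\sm}$ under \textup{(2)}, \textup{(3)} or
\textup{(4)}, and also under \textup{(1)} when $\varphi$ is continuous.
\end{maintheorem}

Its analytic core is an addition theorem, valid on every bounded domain.

\begin{maintheorem}[Qin]\label{thm:addition}
Given $\varphi\in\cP_b$ and $\mu\in\cM_+(\Omega)$, there is a sequence
$u_j\in\cP_b$ such that $u_j\leq\varphi$, $\|u_j-\varphi\|_p\to0$ for all
$1\leq p<\infty$, and $\MA(u_j)\to\MA(\varphi)+\mu$ vaguely. For continuous
$\varphi$ one may take $u_j\in\cP_{\sm}$.
\end{maintheorem}

For $*\in\{b,\sm\}$, call $\nu\in\cM_+(\Omega)$ \emph{reachable} in $\cP_*$
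if some sequence $u_j\in\cP_*$ satisfies $u_j\to\varphi$ in
$L^1_{\loc}(\Omega)$ and $\MA(u_j)\to\nu$ vaguely. Write $\sR_*(\varphi)$
for the set of these measures. Note that $\MA(\varphi)\in\sR_b(\varphi)$.

\begin{maintheorem}[Qin]\label{thm:structure}
Let $\varphi\in\cP_b$ and $*\in\{b,\sm\}$. Then $\sR_*(\varphi)$ is vaguely
closed and $\sR_*(\varphi)+\cM_+(\Omega)=\sR_*(\varphi)$. In particular,
$\sR_*(\varphi)=\cM_+(\Omega)$ exactly when $0\in\sR_*(\varphi)$. If
$\sR_*(\varphi)\neq\varnothing$, then the sets $\Clust(\MA(u_j))$, for
$u_j\in\cP_*$ tending to $\varphi$ in $L^1_{\loc}(\Omega)$, are exactly the
vaguely closed subsets of $\sR_*(\varphi)$, the empty set included.
\end{maintheorem}

Qin proves Theorem~\ref{thm:addition} by adding to $\varphi$ a small psh
function $h$ with $\MA(h)$ close to $\mu$. The difficulty lies in the mixed
terms $(\ddc h)^r\wedge(\ddc\varphi)^{n-r}$, $1\leq r<n$. In
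\cite[Sections~2--3]{Qin}, the measure $\mu$ is spread over parallel
hyperplanes, the potentials on these hyperplanes are joined by Lagrange
interpolation, and the truncation formula of Andersson, Witt Nystr\"om and
Wulcan \cite{AWNW} is used to find the limit of every power of $\ddc h$.

We never compute the lower powers. The Chern--Levine--Nirenberg inequality
bounds the local mass of $\MA(h)$ by a multiple of
$\|h\|_1\|h\|_\infty^{n-1}$, whereas its bound for each mixed term has at
least one factor $\|h\|_\infty$ fewer. So the mixed terms disappear
automatically if $h$ is deep and comes close to equality in the first
bound. For a point mass at the origin, the functions
\begin{equation}\label{eq:potential}
 h_j(z)=j^{1-n}\log\bigl(|z_1|^2+|z_2|^{2m}+\dots+|z_n|^{2m}+j^{-2m}\bigr),
 \qquad m=j^n,
\end{equation}
reach equality up to a power of $\log j$. Since $\varphi$ is an arbitrary
bounded psh function, further point masses can then be added one at a time.

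The function \eqref{eq:potential} is a smooth relative of the classical
example $\max\{\varepsilon\log|z_1|,\varepsilon^{-1}\log|z_2|\}$, which has
unit mass and small Lelong number; see \cite[Section~1.2]{DGZ}. Its two
slopes $j^{1-n}$ and $j$ are Qin's scales $\varepsilon$ and
$\varepsilon^{-1/(n-1)}$. The additive perturbation, and the use of a
Chern--Levine--Nirenberg inequality on the mixed terms, also come from
\cite{Qin}. What we contribute is the choice of an explicit potential with
controlled depth, for which two norm bounds replace the analysis of
currents.

The passage to Theorems~\ref{thm:structure} and~\ref{thm:classification}
follows the plan of \cite[Sections~4--5]{Qin}: a diagonal selection, and
then a proof that zero is reachable. For the last step Qin combines
Lelong's density theorem for maximal functions \cite{Lelong} with a theory
of hulls. We use the classical approximants $N^{-1}\log|f|$ instead. A
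polynomial $f$ then suffices on a Runge domain, and a single gluing
suffices on a hyperconvex one. We do not treat the supplementary results of
\cite{Qin} on other domains, nor the question raised there of whether zero
is reachable on every bounded pseudoconvex domain.

Section~\ref{sec:potentials} studies the functions \eqref{eq:potential}.
Theorems~\ref{thm:addition}, \ref{thm:structure}
and~\ref{thm:classification} are proved in Sections~\ref{sec:addition},
\ref{sec:reachable} and~\ref{sec:classification}, respectively.
Appendix~\ref{app:density} recalls a short proof of the density of the
functions $N^{-1}\log|f|$. No result of \cite{Qin} is used.

\section{Small potentials with a point mass}\label{sec:potentials}

We use the basic properties of the Bedford--Taylor product
$\ddc v_1\wedge\dots\wedge\ddc v_n$ of locally bounded psh functions
\cite{BT}. It is a nonnegative measure, it is local, symmetric and additive
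in each entry, and it is vaguely continuous under uniform convergence.

We also use the Chern--Levine--Nirenberg inequality in its $L^1$ form. For
each compact $K\subset\Omega$ there is a constant $C_K$ such that
\begin{equation}\label{eq:CLN}
 \int_K\ddc v_1\wedge\dots\wedge\ddc v_n
 \leq C_K\|v_1\|_1\|v_2\|_\infty\cdots\|v_n\|_\infty
 \qquad(v_1,\dots,v_n\in\cP_b).
\end{equation}
Indeed, let $L\subset\Omega$ be a compact neighborhood of $K$ and let
$\beta=\ddc|z|^2$. The usual form \cite[Chapter~III, (3.3)]{Demailly},
applied to the current $\ddc v_1$, gives \eqref{eq:CLN} with
$\int_L\ddc v_1\wedge\beta^{n-1}$ in place of $\|v_1\|_1$. This integral is
at most $\int v_1\,\ddc\chi\wedge\beta^{n-1}\leq C\|v_1\|_1$, where
$\chi\in C_c^\infty(\Omega)$ is nonnegative and equals $1$ on $L$.

\begin{lemma}[The basic potentials]\label{lem:potential}
Let $a\in\Omega$ and $c>0$. There are $h_j\in\cP_{\sm}$, $j\geq2$, such
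that $h_j\leq0$, $\MA(h_j)\to c\delta_a$ vaguely, and
\begin{equation}\label{eq:norms}
 \|h_j\|_p=O(j^{1-n})\quad(1\leq p<\infty),\qquad
 \|h_j\|_\infty=O(j\log j).
\end{equation}
\end{lemma}

\begin{proof}
After a translation and a dilation, $a=0$ and $\Omega\subset\{|z|<1/2\}$.
Since $\MA(c^{1/n}h)=c\MA(h)$, we may also take $c=1$. Define $h_j$ by
\eqref{eq:potential}; it is smooth and psh on $\C^n$. On $\Omega$ the
argument of the logarithm lies between $\max\{|z_1|^2,j^{-2m}\}$ and $1$,
so
\[
 \max\bigl\{j^{1-n}\log|z_1|^2,\,-2j\log j\bigr\}\leq h_j\leq0 .
\]
As $\log|z_1|\in L^p(\Omega)$ for all finite $p$, this gives
\eqref{eq:norms}.

Let $\omega=\ddc\log(1+|\zeta|^2)$ be the Fubini--Study form, so that
$\omega^n$ is a probability measure on $\C^n$. Then
\[
 \ddc h_j=j^{1-n}\,\Phi_j^*\omega,\qquad
 \Phi_j(z)=\bigl(j^mz_1,(jz_2)^m,\dots,(jz_n)^m\bigr).
\]
Off the coordinate hyperplanes, $\Phi_j$ is a covering of degree
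$m^{n-1}=j^{n(n-1)}$, which cancels the factor $(j^{1-n})^n$. Hence
\[
 \MA(h_j)\bigl(\Phi_j^{-1}(B)\bigr)=\omega^n(B)
 \qquad\text{for every Borel set }B\subset\C^n .
\]
In particular, $\MA(h_j)$ is a probability measure on $\C^n$. Let $D(r)$ be
the closed polydisc of radius $r$ about $0$. Since
$\Phi_j^{-1}(D(2^m))\subset D(2/j)$, we get
\[
 \MA(h_j)\bigl(D(2/j)\bigr)\geq\omega^n\bigl(D(2^m)\bigr)\longrightarrow1 .
\]
Therefore $\MA(h_j)\to\delta_0$.
\end{proof}

\begin{proposition}[Addition of a point mass]\label{prop:atom}
With $h_j$ as in Lemma~\ref{lem:potential}, every $v\in\cP_b$ satisfies
$\MA(v+h_j)\to\MA(v)+c\delta_a$ vaguely.
\end{proposition}

\begin{proof}
We have
\[
 \MA(v+h_j)=\MA(v)+\MA(h_j)
 +\sum_{r=1}^{n-1}\binom nr(\ddc h_j)^r\wedge(\ddc v)^{n-r}.
\]
For $1\leq r\leq n-1$ and compact $K\subset\Omega$, \eqref{eq:CLN} and
\eqref{eq:norms} give
\begin{align*}
 \int_K(\ddc h_j)^r\wedge(\ddc v)^{n-r}
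 &\leq C_K\|h_j\|_1\|h_j\|_\infty^{r-1}\|v\|_\infty^{n-r}\\
 &=O\bigl(j^{1-n}(j\log j)^{n-2}\bigr)
 =O\bigl(j^{-1}(\log j)^{n-2}\bigr).
\end{align*}
So the mixed terms, which are nonnegative measures, tend to zero.
\end{proof}

\section{Addition of an arbitrary measure}\label{sec:addition}

We recall three standard facts about $\cM_+(\Omega)$; see
\cite[\S\S30--31]{Bauer}. It is separable, the measures with finite support
are dense in it, and its topology is given by a metric
\[
 \dv(\mu,\nu)=\sum_{k\geq1}2^{-k}
 \min\Bigl\{1,\Bigl|\int f_k\,d\mu-\int f_k\,d\nu\Bigr|\Bigr\}
\]
for a suitable sequence $f_k\in C_c(\Omega)$. Clearly
$\dv(\mu+\sigma,\nu+\sigma)=\dv(\mu,\nu)$.

\begin{proposition}[Approximate addition]\label{prop:addition}
Let $v\in\cP_b$, $\mu\in\cM_+(\Omega)$, $1\leq p<\infty$ and $\eta>0$.
There is $g\in\cP_{\sm}$ such that
\[
 g\leq0,\qquad\|g\|_p<\eta,\qquad
 \dv\bigl(\MA(v+g),\MA(v)+\mu\bigr)<\eta .
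\]
\end{proposition}

\begin{proof}
Choose $\sigma=\sum_{i=1}^Nc_i\delta_{a_i}$, with $N\geq1$ and $c_i>0$,
such that $\dv(\sigma,\mu)<\eta/2$. Put $v_0=v$. For $i=1,\dots,N$ in turn,
Lemma~\ref{lem:potential} and Proposition~\ref{prop:atom} provide a
nonpositive $g_i\in\cP_{\sm}$ such that $v_i=v_{i-1}+g_i$ satisfies
\[
 \|g_i\|_p<\frac{\eta}{N},\qquad
 \dv\bigl(\MA(v_i),\MA(v_{i-1})+c_i\delta_{a_i}\bigr)<\frac{\eta}{2N}.
\]
By translation invariance and the triangle inequality,
$\dv(\MA(v_N),\MA(v)+\sigma)<\eta/2$. Take $g=g_1+\dots+g_N$.
\end{proof}

Since $g$ is smooth, this step preserves both $\cP_b$ and $\cP_{\sm}$. To
pass from continuous to smooth functions we use Richberg's theorem
\cite{Richberg}, \cite[Chapter~I, Theorem~5.21]{Demailly}: if $w$ is
continuous and strictly psh on $\Omega$ and $t>0$, there is a smooth psh
function on $\Omega$ lying between $w$ and $w+t$.

\begin{lemma}[Smoothing]\label{lem:smoothing}
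If $v\in\cP_b$ is continuous and $\eta>0$, there is $u\in\cP_{\sm}$ with
$v-\eta\leq u\leq v$ and $\dv(\MA(u),\MA(v))<\eta$.
\end{lemma}

\begin{proof}
Put $M=1+\sup_\Omega|z|^2$ and apply Richberg's theorem to
$w=v+t(|z|^2-M)$. This gives $u_t\in\cP_{\sm}$ with $v-tM\leq u_t\leq v$.
As $t\to0$, the convergence $u_t\to v$ is uniform, so
$\MA(u_t)\to\MA(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:addition}]
If $\varphi$ is continuous, let $v_j\in\cP_{\sm}$ be given by
Lemma~\ref{lem:smoothing} for $v=\varphi$ and $\eta=1/j$. Otherwise let
$v_j=\varphi$. Take $g_j$ from Proposition~\ref{prop:addition} for $v=v_j$,
$p=j$ and $\eta=1/j$, and put $u_j=v_j+g_j$. Then $u_j\leq\varphi$, the
function $u_j$ is smooth if $\varphi$ is continuous, and
$\dv(\MA(u_j),\MA(\varphi)+\mu)<2/j$. For $j\geq p$, H\"older's inequality
gives $\|u_j-\varphi\|_p\leq2\max\{1,\lambda(\Omega)\}/j$.
\end{proof}

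\section{Reachable measures and cluster sets}\label{sec:reachable}

Fix compact sets $K_j\subset K_{j+1}^\circ$ with union $\Omega$. A measure
$\nu$ belongs to $\sR_*(\varphi)$ if and only if, for every compact
$K\subset\Omega$ and every $\eta>0$, some $u\in\cP_*$ satisfies
\begin{equation}\label{eq:criterion}
 \|u-\varphi\|_{L^1(K)}<\eta,\qquad\dv(\MA(u),\nu)<\eta .
\end{equation}
Necessity is clear, and for sufficiency one takes $K=K_j$ and $\eta=1/j$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The criterion \eqref{eq:criterion} and the triangle inequality show that
$\sR_*(\varphi)$ is closed. Suppose that $u\in\cP_*$ satisfies
\eqref{eq:criterion} and that $\mu\in\cM_+(\Omega)$. Let $g$ be given by
Proposition~\ref{prop:addition} for $v=u$ and $p=1$. Then $u+g\in\cP_*$
satisfies \eqref{eq:criterion} with $\nu+\mu$ and $2\eta$ in place of $\nu$
and $\eta$. Thus $\sR_*(\varphi)+\cM_+(\Omega)=\sR_*(\varphi)$.

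If $u_j\in\cP_*$ tends to $\varphi$, then $\Clust(\MA(u_j))$ lies in
$\sR_*(\varphi)$ by definition, and it is closed, as is any cluster set in
a metric space.

Conversely, let $F$ be a closed subset of $\sR_*(\varphi)\neq\varnothing$.
There are $\nu_j\in\sR_*(\varphi)$ with $\Clust(\nu_j)=F$. If
$F\neq\varnothing$, list a countable dense subset of $F$ so that each
element occurs infinitely often. If $F=\varnothing$, take
$\nu_j=\nu+j\delta_a$ with $\nu\in\sR_*(\varphi)$ and $a\in\Omega$. Now
choose $u_j\in\cP_*$ satisfying \eqref{eq:criterion} for $\nu_j$, $K_j$ and
$\eta=1/j$. Then $u_j\to\varphi$ in $L^1_{\loc}(\Omega)$ and
$\dv(\MA(u_j),\nu_j)\to0$, so $\Clust(\MA(u_j))=F$.
\end{proof}

\section{Approximation with vanishing mass and the classification}
\label{sec:classification}

It remains to reach the zero measure. Recall that $\Omega$ is \emph{Runge}
if polynomials are dense in the space $\cO(\Omega)$ of holomorphic
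functions, for locally uniform convergence. It is \emph{hyperconvex} if it
carries a continuous psh function $\rho<0$ with $\{\rho<t\}\Subset\Omega$
for all $t<0$. Such a $\rho$ is bounded, and $\Omega$ is then pseudoconvex
because $-\log(-\rho)$ is a psh exhaustion.

We need the following classical fact; see also Appendix~\ref{app:density}.

\begin{theorem}[{\cite[Theorem~4.2.13]{Hormander}}]\label{thm:density}
On a bounded pseudoconvex domain $\Omega$, every psh function
$\varphi\not\equiv-\infty$ is an $L^1_{\loc}$ limit of functions
$N^{-1}\log|f|$, where $N$ is a positive integer and
$f\in\cO(\Omega)\setminus\{0\}$.
\end{theorem}

\begin{proposition}[Approximants without mass on a compact set]
\label{prop:zero}
Let $\Omega$ satisfy \textup{(2)}, \textup{(3)} or \textup{(4)} of
Theorem~\ref{thm:classification}. Let $\varphi\in\cP_b$, let
$K\subset\Omega$ be compact, and let $\eta>0$. There is a continuous
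$v\in\cP_b$ with $\|v-\varphi\|_{L^1(K)}<\eta$ and $\MA(v)=0$ near $K$.
\end{proposition}

\begin{proof}
In cases (2) and (3) the domain is pseudoconvex. By
Theorem~\ref{thm:density} and monotone convergence as $\delta\downarrow0$,
there are $N$, $f\in\cO(\Omega)$ and $\delta>0$ such that
\begin{equation}\label{eq:psi}
 \psi=\frac1{2N}\log(|f|^2+\delta)
 \quad\text{satisfies}\quad\|\psi-\varphi\|_{L^1(K)}<\eta .
\end{equation}
Any function of this form is smooth and psh. Its Levi form is a multiple of
$i\,df\wedge d\bar f$, so $\MA(\psi)=0$ because $n\geq2$. Only boundedness
is missing.

\emph{Case} (3). The inequality in \eqref{eq:psi} persists when $f$ is
replaced by a polynomial sufficiently close to it on $K$. Then $\psi$ is
bounded on the bounded set $\Omega$, and we take $v=\psi$.

\emph{Case} (2). Choose $s>0$ with $\rho\leq-3s$ on $K$. The set
$L=\{\rho\leq-s\}$ is compact. Choose $A$ with $As>\max_L|\psi|$ and put
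$w=A(\rho+2s)$. Then $w<\psi$ on $K$ and $w>\psi$ on $\{\rho=-s\}$. Define
\[
 v=\begin{cases}
  \max\{\psi,w\}&\text{on }L,\\
  w&\text{on }\Omega\setminus L.
 \end{cases}
\]
Near $\{\rho=-s\}$ we have $v=w$, so $v$ is continuous and psh. It is
bounded, and it equals $\psi$ near $K$.

\emph{Case} (4). A bounded psh function extends across a closed pluripolar
set as a psh function with the same bounds
\cite[Chapter~I, Theorem~5.24]{Demailly}. Extend $\varphi$ to $G$, apply
case (2) on $G$ with the same $K$, and restrict the result to $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
In case (1), the constant sequence shows that $0\in\sR_b(\varphi)$. If
$\varphi$ is also continuous, Lemma~\ref{lem:smoothing} gives
$0\in\sR_{\sm}(\varphi)$.

In cases (2)--(4), apply Proposition~\ref{prop:zero} with $K=K_j$ and
$\eta=1/j$. We obtain continuous $v_j\in\cP_b$ with $v_j\to\varphi$ in
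$L^1_{\loc}(\Omega)$ and $\MA(v_j)\to0$ vaguely. Smoothing $v_j$ by
Lemma~\ref{lem:smoothing} with $\eta=1/j$ yields
$0\in\sR_{\sm}(\varphi)\subset\sR_b(\varphi)$.

Thus $0\in\sR_*(\varphi)$ for each class $\cP_*$ named in the statement. By
Theorem~\ref{thm:structure}, $\sR_*(\varphi)=\cM_+(\Omega)$, and the
cluster sets obtained in $\cP_*$ are exactly the vaguely closed subsets of
$\cM_+(\Omega)$.
\end{proof}

\appendix
\section{Logarithms of holomorphic functions}\label{app:density}

For completeness we derive Theorem~\ref{thm:density} from Demailly's
approximation theorem. The averaging argument is familiar from the theory
of random zeros \cite{SZ}, and Eum \cite{Eum} has given a probabilistic
proof of Theorem~\ref{thm:density} from the same starting point.

Let $\Omega$ be bounded and pseudoconvex, and let $(\sigma_k)$ be an
orthonormal basis of $\cO(\Omega)\cap L^2(e^{-2N\varphi}\lambda)$.
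Demailly's theorem \cite[Proposition~3.1]{Demailly92} states that
\[
 \varphi_N=\frac1{2N}\log\sum_k|\sigma_k|^2\longrightarrow\varphi
 \quad\text{in }L^1_{\loc}(\Omega)\text{ as }N\to\infty .
\]

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix a compact $K\subset\Omega$ and an integer $N\geq1$. By monotone
convergence, some finite vector $S=(\sigma_1,\dots,\sigma_q)$ satisfies
$\|N^{-1}\log|S|-\varphi_N\|_{L^1(K)}<1/N$. Let $\xi$ be a standard complex
Gaussian vector in $\C^q$ and put $f_\xi=\sum_{k\leq q}\xi_k\sigma_k$.
Wherever $S(z)\neq0$, the variable $f_\xi(z)/|S(z)|$ is a standard complex
Gaussian. Fubini's theorem therefore gives
\[
 \mathbb E\int_K\bigl|\log|f_\xi|-\log|S|\bigr|\,d\lambda=\gamma\lambda(K),
 \qquad\gamma=\mathbb E\bigl|\log|\xi_1|\bigr|<\infty ,
\]
where $\gamma$ is an absolute constant. Choose $\xi\neq0$ for which the
integral is at most its mean. Then $f_\xi\not\equiv0$ and
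\[
 \bigl\|N^{-1}\log|f_\xi|-\varphi\bigr\|_{L^1(K)}
 \leq\frac{1+\gamma\lambda(K)}{N}+\|\varphi_N-\varphi\|_{L^1(K)} .
\]
The right side tends to zero as $N\to\infty$, and $K$ was arbitrary.
\end{proof}

\end{document}
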